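# Many-Body Density Matrices of Free Fermions from Classical Orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheong and Henley, and independently Peschel, showed that a block of free fermions has the density matrix $\rho_B\propto\exp(-\sum_{ij}\Phi_{ij}c_i^\dagger c_j)$, where $\Phi=\log[(1-G)G^{-1}]$ and $G$ is the block Green function matrix. We evaluate $\Phi$ for a block of large linear size $L$. The dimension, the shape of the block and the Fermi surface are arbitrary, and the potential, hopping amplitudes and magnetic vector potential may vary analytically on the scale $L$. For pseudo-energies between $1$ and $L$, we prove that $\Phi$ acts in the interior of the block as the physical energy divided by a local temperature $T(x,k)$. In the ground state $2\pi T=\int ds/s^2$, where the integral runs over the times at which the classical orbit through $(x,k)$ is outside the block. The estimates hold in operator norm and extend to temperatures of order $1/L$. They identify the modes that an operator-based truncation retains.

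## I. Introduction

A renormalization scheme based on density matrices has to decide which degrees of freedom of a block to keep. For free fermions this is a one-particle question. Extending a calculation of Chung and Peschel [1], Cheong and Henley [2] and Peschel [3] wrote the block density matrix as the exponential of a quadratic pseudo-Hamiltonian, whose coefficient matrix $\Phi$ is a logarithm of the Green function matrix $G$. Cheong and Henley proposed keeping the eigenmodes of $\Phi$ with small pseudo-energy [2,4]. The closed form does not reveal what these modes are. Most eigenvalues of $G$ are exponentially close to $0$ or $1$, so ordinary approximations to $G$ say little about its logarithm.

Explicit answers are known mainly in one dimension, where they generalize the Bisognano–Wichmann theorem [5]. Eisler and Peschel found $\Phi$ for a long interval of the uniform chain [6], and its continuum limit was studied in Ref. [7]. Casini and Huerta solved the chiral fermion on several intervals [8], and their solution has been extended to nonzero temperature [9]. For inhomogeneous chains there are predictions of conformal field theory in curved space [10], supported by solvable profiles [11].

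In higher dimensions the rigorous results known to us concern traces, such as the entropy [12]. Swingle's picture of a Fermi surface as a family of chiral fermions [13] has been applied to the pseudo-Hamiltonian of a half-space [14] and to a Rényi correlator in general regions [15]. Eisler treated a ball in the uniform isotropic gas by separating angular momenta, and left other Fermi surfaces and trapped gases as open problems [16]. For relativistic fields, Arias *et al.* introduced direction-dependent local temperatures, obtained from an eikonal equation [17].

In this paper we prove one formula for $\Phi$ that covers general blocks, general Fermi surfaces and inhomogeneous systems in every dimension. It needs no symmetry, convexity or integrability. To our knowledge it is new for $d\ge2$ apart from the symmetric cases just listed. For $d=1$ it proves the local term predicted by field theory for general analytic profiles.

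Section II recalls the closed form, motivates our formula and states it precisely. Section III derives it. Section IV works out examples, and Sec. V discusses truncation and the limits of the result. Two technical steps are placed in appendices.

## II. Density Matrix of a Large Block

### A. Closed Form in Terms of the Green Function

Let $G_{ij}=\langle c_j^\dagger c_i\rangle$ for sites $i,j$ of a finite block $B$. For a number-conserving Gaussian state, the result of Refs. [2,3] is

$$
\rho_B=\det(1-G)\exp\Big(-\sum_{ij}\Phi_{ij}c_i^\dagger c_j\Big),\qquad G=\frac1{1+e^{\Phi}} .\tag{2.1}
$$

The eigenvalues of $\Phi$ are the *pseudo-energies*. We allow the values $\pm\infty$, which describe modes that are empty or filled with certainty.

### B. Slowly Varying Lattice Models

Fix a bounded open set $\Lambda\subset\mathbb R^d$, and let $B=\{n\in\mathbb Z^d:n/L\in\Lambda\}$. On $\ell^2(\mathbb Z^d)$, let $Q$ be the projector onto $B$ and let $X$ be multiplication by $n/L$. The shifts are $(S^u\psi)(n)=\psi(n+u)$, or $S^u=e^{iu\cdot K}$ in terms of the momentum $K$. The one-particle Hamiltonian, including the chemical potential, and its classical counterpart are

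$$
H=\sum_u h_u\Big(X+\frac u{2L}\Big)S^u,\qquad h(x,k)=\sum_u h_u(x)\,e^{iu\cdot k}.\tag{2.2}
$$

The sum is finite, and $h_{-u}=\overline{h_u}$ on $\mathbb R^d$. Each $h_u$ is assumed bounded and holomorphic in a strip around $\mathbb R^d$. This class contains all translationally invariant hopping models of finite range, bounded analytic traps, and uniform magnetic fields with flux of order $1/L$ per plaquette.

We measure energy in units of $1/L$ and time in units of $L$:

$$
\mathcal H=LH,\qquad U_s=e^{-is\mathcal H}.
$$

The system is at temperature $\theta/L$, with $\theta\ge0$ fixed, so that

$$
G=Q\,n_F(\mathcal H)\,Q,\qquad n_F(E)=\frac1{1+e^{E/\theta}} .\tag{2.3}
$$

For $\theta=0$, $n_F$ is the step function, with any value in $[0,1]$ at $E=0$.

The *orbit* through a point $(x,k)\in\Lambda\times\mathbb T^d$ is the solution $(x(s),k(s))$ of $\dot x=\partial_kh$, $\dot k=-\partial_xh$ that passes through this point at $s=0$.

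### C. A Guess Based on Orbits

A low-energy wave packet moves along an orbit, and $\mathcal H$ generates translations of the time $s$. One may therefore picture each orbit as a chiral fermion on the $s$ axis, with the block occupying those intervals $(s_i,s_i')$ during which $x(s)\in\Lambda$. The local term of Casini and Huerta [8] then suggests $\Phi\approx\mathcal H/T$, where

$$
2\pi T=\sum_i\Big(\frac1{s_i'}-\frac1{s_i}\Big)=\int_{x(s)\notin\Lambda}\frac{ds}{s^2}.
$$

This is only a guess. Orbits are not independent, and a mode of pseudo-energy $\varphi$ is sensitive to errors in $G$ as small as $e^{-\varphi}$.

To include nonzero temperature and irregular boundaries, define

$$
\kappa(s)=\frac{\pi\theta^2}{2\sinh^2\pi\theta s}\quad(\theta>0),\qquad \kappa(s)=\frac1{2\pi s^2}\quad(\theta=0),
$$

and

$$
T_-(x,k)=\theta+\int_{x(s)\notin\overline\Lambda}\kappa(s)\,ds,\qquad
T_+(x,k)=\theta+\int_{x(s)\notin\Lambda}\kappa(s)\,ds .\tag{2.4}
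$$

Both are finite, because velocities are bounded. By Fatou's lemma, $T_-$ is lower semicontinuous and $T_+$ is upper semicontinuous.

The two agree unless the orbit spends a set of times of positive measure on $\partial\Lambda$. When they agree we write $T$ for the common value and call it the *local temperature*. They agree everywhere for convex blocks in uniform systems. They also agree everywhere, for any $h$, if $\Lambda$ is the set where some real-analytic function on $\mathbb R^d$ is negative, since orbits are analytic in $s$.

### D. Statement of the Results

To select a part of phase space we use, for $\sigma\in C_c^\infty(\Lambda\times\mathbb T^d)$, the operator

$$
(\mathrm{Op}(\sigma)\psi)(n)=\int_{\mathbb T^d}\sigma(n/L,k)\,e^{ik\cdot n}\,\hat\psi(k)\,\frac{d^dk}{(2\pi)^d},
\qquad \hat\psi(k)=\sum_n\psi(n)e^{-ik\cdot n}.
$$

Its range lies in the block. We write $\mathbf 1(\cdot)$ for spectral projectors. The symbol $O(\varphi^{-\infty})$ denotes a quantity whose norm is at most $C_N\varphi^{-N}$ for every $N$, with $C_N$ independent of $\varphi$ and $L$.

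**Theorem 1.** *Suppose that $a<T_-$ and $T_+<b$ on the support of $\sigma$. There is $\delta>0$ such that, for $1\le\varphi\le\delta L$,*

$$
\mathbf 1(\Phi\ge\varphi)\,\mathrm{Op}(\sigma)\,\mathbf 1(\mathcal H\le a\varphi)=O(\varphi^{-\infty}),\tag{2.5}
$$

$$
\mathbf 1(\Phi\le\varphi)\,\mathrm{Op}(\sigma)\,\mathbf 1(\mathcal H\ge b\varphi)=O(\varphi^{-\infty}).\tag{2.6}
$$

*The same estimates hold with $(\Phi,\mathcal H)$ replaced by $(-\Phi,-\mathcal H)$.*

Thus a state of energy $E$, localized near $(x,k)$, has pseudo-energy close to $E/T(x,k)$.

The second theorem turns this into a formula for the operator. Since $\Phi$ can have infinite eigenvalues, let $\Phi^\flat$ be $\Phi$ with its eigenvalues clipped to $[-L^2,L^2]$. For large $L$ the clipping has no effect in two cases:

- If $\theta>0$, then $\|\Phi\|\le\|\mathcal H\|/\theta$.
- In a uniform system with a partly filled band, $G$ and $1-G$ dominate compressions of tensor products of prolate matrices. The eigenvalues of these are at least $e^{-CL}$ [18].

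**Theorem 2.** *Let $|\sigma|\le1$. Let $\beta(x,k)$ be smooth and $\varepsilon>0$, with*

$$
0<\beta-\varepsilon<1/T_+\le1/T_-<\beta+\varepsilon
$$

*on the support of $\sigma$. There are $\delta,C>0$ such that, for $1\le\varphi\le\delta L$,*

$$
\Big\|\big[\Phi^\flat\,\mathrm{Op}(\sigma)-\mathrm{Op}(\beta\sigma)\,\mathcal H\big]\,\mathbf 1(|\mathcal H|\le\varphi)\Big\|\le C_0\,\varepsilon\varphi+C,\tag{2.7}
$$

*where $C_0$ is an absolute constant.*

If $T_-=T_+>0$ on the support of $\sigma$, then $T$ is continuous there and $\varepsilon$ can be taken arbitrarily small. If $T$ is also smooth, we may take $\beta=1/T$. The error in (2.7) is then $o(\varphi)$ whenever $\varphi\to\infty$ and $\varphi/L\to0$, at any relative rate.

## III. Derivation of the Orbit Formula

We shall never approximate $G$. Instead we superpose time translates $U_s\psi$ of a wave packet, with amplitudes that are exponentially large or small while the packet is outside the block. Analyticity of the amplitude in $s$ puts the superposition on one side of the Fermi level. The amplitudes are built from the classical outer functions of complex analysis. The use of analyticity in time to constrain modular operators goes back at least to Fredenhagen [19].

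### A. Two Tests for a Pseudo-Energy

Abbreviate $n_F=n_F(\mathcal H)$, and let $\varphi\ge0$. For any vectors $\xi$ and $g$ on the whole lattice,

$$
\|\mathbf 1(\Phi\ge\varphi)\,Q\,n_F^{1/2}\xi\|\le e^{-\varphi/2}\|\xi\|,\tag{3.1}
$$

$$
\|\mathbf 1(\Phi\le\varphi)\,Qg\|\le\sqrt2\,e^{\varphi/2}\big(\|n_F^{1/2}g\|+\|(1-Q)g\|\big).\tag{3.2}
$$

For (3.1), the operator on the left times its adjoint is $G\,\mathbf 1(\Phi\ge\varphi)\le e^{-\varphi}$.

For (3.2), we have $G\ge e^{-\varphi}/2$ on the range of $\mathbf 1(\Phi\le\varphi)$. The square of the left side is therefore at most $2e^\varphi\|n_F^{1/2}Qg\|^2$, and we write $Qg=g-(1-Q)g$.

### B. Following an Orbit with Exponential Accuracy

We need two facts about the dynamics. The first says that a smooth cutoff changes the energy by little. Uniformly in $E$ and $L$,

$$
\|\mathbf 1(\mathcal H\ge E+\Delta)\,\mathrm{Op}(\sigma)\,\mathbf 1(\mathcal H\le E)\|\le C_N\Delta^{-N},\tag{3.3}
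$$

and likewise with the projectors interchanged (Appendix B).

The second is a propagation estimate of a kind familiar in analytic microlocal analysis [20]. Appendix A gives a direct proof on the lattice.

**Lemma 1.** *Fix an orbit $(x(s),k(s))$ and numbers $s_0,\eta>0$. There are $\gamma>0$ and a neighborhood $\mathcal U$ of $(x(0),k(0))$ with the following property. For each $\sigma$ supported in $\mathcal U$ there is an operator $\widetilde{\mathrm{Op}}(\sigma)=\mathrm{Op}(\sigma)+O(L^{-\infty})$ such that*

$$
\|\mathbf 1(|X-x(s)|_\infty\ge\eta)\,U_s\,\widetilde{\mathrm{Op}}(\sigma)\|\le Ce^{-\gamma L},\qquad|s|\le s_0 .\tag{3.4}
$$

### C. Filters in Time

For a function of time put $\hat R(E)=\int R(s)e^{-isE}ds$, so that $\hat R(\mathcal H)=\int R(s)U_s\,ds$.

Let $m:\mathbb R\to[0,1]$ be smooth and vanish near $s=0$, and suppose that $m$ or $1-m$ has compact support. Put

$$
T_m=\theta+\int m(s)\kappa(s)\,ds .
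$$

Given $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$, define the smoothed steps

$$
f_-(E)=\int_{-\infty}^{a\varphi}\hat\chi(E-E')\frac{dE'}{2\pi},\qquad
f_+(E)=\int_{b\varphi}^{\infty}\hat\chi(E-E')\frac{dE'}{2\pi}.\tag{3.5}
$$

They are uniformly bounded. Also $f_-$ approaches $1$ faster than any power as $a\varphi-E\to\infty$, and $f_+$ does so as $E-b\varphi\to\infty$.

**Lemma 2.** *Let $a<T_m<b$, and let $\chi$ be supported close enough to $0$. For $\varphi\ge1$ there are integrable functions $R_\pm$ such that*

$$
\int|R_\pm(s)|\,e^{\pm\varphi m(s)/2}\,ds=O(\varphi^{-\infty}),\tag{3.6}
$$

$$
|f_\pm(E)-\hat R_\pm(E)|\le O(\varphi^{-\infty})\,e^{\mp\varphi/2}\,e^{\pm E/2\theta}\qquad\text{for all }E.\tag{3.7}
$$

*For $\theta=0$, (3.7) is replaced by $f_\pm(E)=\hat R_\pm(E)$ for $\pm E\le0$.*

*Proof.* Let $D=1/2\theta$. Take $W$ holomorphic in the strip $0<\operatorname{Im}z<D$, with bounded real part equal to $m$ on the lower edge and to $1$ on the upper edge. For $\theta=0$ the strip is the upper half-plane, and only the first boundary condition is imposed. Then $0\le\operatorname{Re}W\le1$, and $W$ is smooth up to the boundary.

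The Poisson kernel of the lower edge, seen from the point $iy$, is

$$
\frac1{2D}\,\frac{\sin(\pi y/D)}{\cosh(\pi s/D)-\cos(\pi y/D)} .
$$

Its derivative at $y=0$ is $2\kappa(s)$. The upper edge has harmonic measure $y/D=2\theta y$. Hence $\partial_y\operatorname{Re}W(0)=2T_m$. For $\theta=0$ the half-plane kernel $y/\pi(s^2+y^2)$ gives the same conclusion.

By the Cauchy–Riemann equations, on the real axis near $0$ we therefore have

$$
W(s)=-2iq(s),\qquad q\text{ real},\qquad q'(0)=T_m .\tag{3.8}
$$

Choose the support of $\chi$ so small that $m=0$ and $a<q'<b$ on it.

Consider the upper sign, and put $F=e^{-\varphi W/2}$. Its modulus is $e^{-\varphi m/2}$ on the real axis and $e^{-\varphi/2}$ on the upper edge. For $E'\ge b\varphi$ define

$$
Z(s)=\frac{\chi(s)e^{iE's}}{F(s)}=\chi(s)\,e^{iE's-i\varphi q(s)},\qquad\lambda=\varphi+|E'| .
$$

On the support of $\chi$ we have $E'-\varphi q'\ge c\lambda$ for some $c>0$, and the higher derivatives of the phase are $O(\lambda)$. Repeated integration by parts gives

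$$
|\hat Z(E)|+|\hat Z'(E)|\le C_N(\lambda+|E|)^{-N}\qquad\text{for }E\le\max(1,c\lambda/2).\tag{3.9}
$$

For all other $E$ the left side is bounded by a constant.

Split $Z=Z_>+Z_<$ with $\hat Z_>=\vartheta\hat Z$, where $\vartheta$ is smooth, $\vartheta=0$ for $E\le0$ and $\vartheta=1$ for $E\ge1$. Then $Z_>$ extends holomorphically to the upper half-plane, and $Z_>(\cdot+iD)$ has transform $e^{-DE}\vartheta\hat Z$. From (3.9) and the inequality $\|f\|_1\le C(\|\hat f\|_2+\|\hat f'\|_2)$ we obtain

$$
\|Z_<\|_1=O(\lambda^{-\infty}),\qquad\|Z_>(\cdot+iD)\|_1=O(\lambda^{-\infty}),\tag{3.10}
$$

the second estimate being for $\theta>0$.

Since $FZ=\chi e^{iE's}$, we have

$$
\hat\chi(E-E')-\widehat{FZ_<}(E)=\widehat{FZ_>}(E).
$$

For $\theta>0$, move the integration contour on the right to the upper edge. The result has modulus at most $e^{DE}e^{-\varphi/2}O(\lambda^{-\infty})$. For $\theta=0$, move the contour to $+i\infty$. The right side then vanishes for $E<0$, and by continuity at $E=0$.

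Now integrate over $E'$, and set

$$
R_+=\int_{b\varphi}^\infty FZ_<\,\frac{dE'}{2\pi}.
$$

This gives (3.7). The first estimate in (3.10) gives (3.6).

For the lower sign, use $F(z)=\exp\big[\varphi\,\overline{W(\bar z)}/2\big]$ in the reflected strip. Its modulus is $e^{\varphi m/2}$ on the real axis and $e^{\varphi/2}$ on the far edge, and again $F=e^{i\varphi q}$ near $0$. For $E'\le a\varphi$ we now have $E'-\varphi q'\le-c\lambda$. The same steps apply with positive and negative frequencies exchanged. ∎

### D. Locating the Pseudo-Energies

We now prove Theorem 1. By a finite partition of unity, it is enough to treat $\sigma$ supported in a small neighborhood of one point at which $a<T_-$ and $T_+<b$. Let $x(s)$ be the orbit of that point. For a unit vector $\xi$ write

$$
\psi=\mathrm{Op}(\sigma)\xi,\qquad\tilde\psi=\widetilde{\mathrm{Op}}(\sigma)\xi .
$$

Then $Q\psi=\psi$. Since $\varphi\le\delta L$, we also have $\tilde\psi=\psi+O(\varphi^{-\infty})$. All estimates below are uniform in $\xi$.

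*Proof of (2.5).* Let $\xi$ lie in the range of $\mathbf 1(\mathcal H\le a\varphi)$, and pick $a'$ with $a<a'<T_-$.

The set of times with $x(s)\notin\overline\Lambda$ is open. By monotone convergence there is a weight $m$, compactly supported in this set, with $T_m>a'$. On the support of $m$ the orbit stays a positive distance from $\Lambda$. Lemma 1 therefore gives

$$
\|QU_s\tilde\psi\|\le Ce^{-\gamma L},\qquad s\in\operatorname{supp}m .\tag{3.11}
$$

Apply Lemma 2 with $a'$ in place of $a$, and put

$$
g=f_-(\mathcal H)\tilde\psi-\int R_-(s)\,U_s\tilde\psi\,ds .
$$

By (3.3), the first term is $\psi+O(\varphi^{-\infty})$. Next apply $Q$ to the integral. By (3.6), the times with $m=0$ contribute $O(\varphi^{-\infty})$. By (3.6) and (3.11), the remaining times contribute $e^{\varphi/2-\gamma L}O(\varphi^{-\infty})$. Hence, for $\varphi\le\gamma L$,

$$
Qg=\psi+O(\varphi^{-\infty}).\tag{3.12}
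$$

From (3.6) we also have $\|g\|\le e^{\varphi/2}O(\varphi^{-\infty})$. For $\theta>0$, the bound $n_F(E)^{-1/2}\le1+e^{E/2\theta}$ and (3.7) then give

$$
\|n_F^{-1/2}g\|\le e^{\varphi/2}O(\varphi^{-\infty}).
$$

For $\theta=0$, the vector $g$ contains only negative energies, so $g=n_F^{1/2}g$.

In either case (3.1) yields $\mathbf 1(\Phi\ge\varphi)Qg=O(\varphi^{-\infty})$. Together with (3.12), this proves (2.5).

*Proof of (2.6).* Let $\xi$ lie in the range of $\mathbf 1(\mathcal H\ge b\varphi)$, and pick $b'$ with $T_+<b'<b$.

The set of times with $x(s)\in\Lambda$ is open and contains $0$. By dominated convergence we can choose $m$ so that $1-m$ is compactly supported in this set and $T_m<b'$. Lemma 1 now gives

$$
\|(1-Q)U_s\tilde\psi\|\le Ce^{-\gamma L},\qquad s\in\operatorname{supp}(1-m).\tag{3.13}
$$

Apply Lemma 2 with $b'$ in place of $b$, and put

$$
g=f_+(\mathcal H)\tilde\psi-\int R_+(s)\,U_s\tilde\psi\,ds .
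$$

By (3.3) and (3.6), $g=\psi+O(\varphi^{-\infty})$, so (3.12) holds again. Since $n_F(E)^{1/2}\le e^{-E/2\theta}$, (3.7) gives

$$
\|n_F^{1/2}g\|\le e^{-\varphi/2}O(\varphi^{-\infty}).\tag{3.14}
$$

For $\theta=0$ the left side vanishes.

It remains to bound $(1-Q)g$. In the integral, use (3.6) at the times where $m=1$, and (3.6) with (3.13) at all other times. The total is $(e^{-\varphi/2}+e^{-\gamma L})O(\varphi^{-\infty})$.

For the first term of $g$, note that $\chi$ is supported where (3.13) holds. Thus, for every $E'$,

$$
\|(1-Q)\hat\chi(\mathcal H-E')\tilde\psi\|\le Ce^{-\gamma L}.
$$

For $E'>\|\mathcal H\|+1$ the same norm is also at most $C(E'-\|\mathcal H\|)^{-4}$. In that range we use the geometric mean of the two bounds. Since $\|\mathcal H\|=O(L)$, integration over $E'$ gives

$$
\|(1-Q)f_+(\mathcal H)\tilde\psi\|\le CLe^{-\gamma L/2}.
$$

For $\varphi\le\gamma L/2$ we conclude that $\|(1-Q)g\|\le e^{-\varphi/2}O(\varphi^{-\infty})$. Inserting this and (3.14) into (3.2), and using (3.12), proves (2.6).

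Finally, exchange particles and holes. This sends $H$ to $-H$ and $G$ to $1-G$, and hence $\Phi$ to $-\Phi$. It reverses the orbits, which leaves $T_\pm$ unchanged because $\kappa$ is even. The last assertion of Theorem 1 follows. ∎

### E. The Operator Form of $\Phi$

We turn to Theorem 2. Write $\Pi=\mathbf 1(|\mathcal H|\le\varphi)$ and $\Pi'=\mathbf 1(|\mathcal H|\le2\varphi)$. We decrease $\delta$ whenever necessary, which also makes $L$ large.

*Removing the tails.* Let $\omega=2\max(\beta+\varepsilon)$, the maximum being over the support of $\sigma$. Let $\Phi'$ be $\Phi$ clipped to $[-\omega\varphi,\omega\varphi]$. Apply (2.5) and its mirror image with $a=1/\omega$, and let $\delta_1$ be the constant they provide. For $y\ge\omega\varphi$ they give

$$
\|\mathbf 1(|\Phi|\ge y)\,\mathrm{Op}(\sigma)\Pi\|\le C_N\min(y,\delta_1L)^{-N}.
$$

Integrating over $\omega\varphi\le y\le L^2$ shows that

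$$
(\Phi^\flat-\Phi')\,\mathrm{Op}(\sigma)\Pi=O(1).\tag{3.15}
$$

This already proves (2.7) for bounded $\varphi$. We may therefore assume $\varepsilon\varphi\ge1$.

*Dividing phase space into cells.* By semicontinuity and compactness, there are finitely many real $e_j\in C_c^\infty(\Lambda\times\mathbb T^d)$ with $\sum_je_j^2\le1$, with equality on the support of $\sigma$, and values $\beta_j$ taken by $\beta$ on that support, such that on the support of $e_j$

$$
|\beta-\beta_j|<\varepsilon,\qquad0<\beta_j-\varepsilon<1/T_+\le1/T_-<\beta_j+\varepsilon .
$$

Divide $[-2\varphi,2\varphi]$ into a bounded number of bins, each of width at most $\varepsilon\varphi/\omega$. We claim that for every bin $I$ and every $E\in I$,

$$
\mathbf 1\big(|\Phi'-\beta_jE|>5\varepsilon\varphi\big)\,\mathrm{Op}(e_j)\,\mathbf 1(\mathcal H\in I)=O(\varphi^{-\infty}).\tag{3.16}
$$

Let $E_+$ be the top of the bin. There are two cases.

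- If $(\beta_j-\varepsilon)E_+\le-\varepsilon\varphi$, use the mirror image of (2.6), with $b=1/(\beta_j-\varepsilon)$ and threshold $(\beta_j-\varepsilon)|E_+|$.
- Otherwise use (2.5), with $a=1/(\beta_j+\varepsilon)$ and threshold $\max\{\varepsilon\varphi,(\beta_j+\varepsilon)E_+\}$.

In both cases $\Phi<\beta_jE_++4\varepsilon\varphi$, up to a component of norm $O(\varphi^{-\infty})$. The lower bound follows by symmetry. Clipping does not increase the distance from $\beta_jE$, so (3.16) holds.

*Summing the cells.* On $\bigoplus_j\operatorname{Ran}\Pi'$ define

$$
J(\xi_j)_j=\sum_j\mathrm{Op}(e_j)\xi_j,\qquad\mathcal D=\bigoplus_j\beta_j\mathcal H .
$$

By Appendix B, $\|J\|\le2$. Cut the spectra of $\Phi'$ and $\mathcal D$ into the intervals $[p\varepsilon\varphi,(p+1)\varepsilon\varphi)$, with projectors $P_p$ and $P_p'$ respectively. By (3.16), $P_pJP'_{p'}=O(\varphi^{-\infty})$ when $|p-p'|>6$.

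Replace $\Phi'$ and $\mathcal D$ by the constants $p\varepsilon\varphi$ on these intervals. Up to an error of norm at most $2\varepsilon\varphi\|J\|+O(\varphi^{-\infty})$, the operator $\Phi'J-J\mathcal D$ becomes

$$
\sum_{|l|\le6}l\,\varepsilon\varphi\sum_pP_{p+l}\,J\,P_p' .
$$

By orthogonality, each inner sum has norm at most $\|J\|$. Therefore

$$
\|\Phi'J-J\mathcal D\|\le C_1\varepsilon\varphi+O(1),\tag{3.17}
$$

where $C_1$ is absolute and does not depend on the number of cells.

Now let $V\xi=(\Pi'\,\mathrm{Op}(\sigma e_j)\Pi\xi)_j$. Appendix B and (3.3) give $\|V\|\le2$ and

$$
JV=\mathrm{Op}(\sigma)\Pi+O(1/L)+O(\varphi^{-\infty}),\qquad
J\mathcal DV=\mathrm{Op}\Big(\sigma\sum_j\beta_je_j^2\Big)\mathcal H\Pi+O(1).
$$

The last symbol differs from $\beta\sigma$ by at most $\varepsilon$. Multiply the operator in (3.17) by $V$ on the right, and use $\|\Phi'\|\le\omega\varphi$ and (3.15). The result is (2.7). ∎

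## IV. The Local Temperature in Examples

### A. Uniform Fermi Seas

Let $h=h(k)$ and $\theta=0$. The orbits are straight lines with velocity $v=\nabla h(k)$. For a convex block, let $\ell_\pm$ be the distances from $x$ to the boundary in the directions $\pm v$. Then

$$
\frac1{T(x,k)}=\frac{2\pi}{|v|}\,\frac{\ell_+\ell_-}{\ell_++\ell_-}.\tag{4.1}
$$

This is the parabolic weight of an interval, placed on the chord through $x$. If the block is not convex, each further chord on the same line, extending from distance $\ell'$ to distance $\ell''>\ell'$, lowers $2\pi T$ by $|v|(1/\ell'-1/\ell'')$.

For the unit ball, let $x_\perp$ be the component of $x$ perpendicular to $v$. Then (4.1) becomes

$$
\frac1T=\frac{\pi(1-|x|^2)}{|v|\sqrt{1-|x_\perp|^2}} .\tag{4.2}
$$

The denominator is the radial Fermi velocity that Eisler introduced, sector by sector, for the isotropic gas [16]. Equation (4.2) holds for any Fermi surface.

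It also excludes a weight that depends on position alone. Apply (2.7) to a wave packet with a fixed smooth envelope and energy $\varphi/2$, whose wavevector tends to a regular Fermi point $k$. An approximation $\Phi\approx\beta_0(X)\mathcal H$ with error $o(\varphi)$ would force $\beta_0(x)=1/T(x,k)$ for every such $k$. By (4.2), this is impossible for a ball as soon as two Fermi velocities point along different lines.

### B. Closed Orbits

Let $\theta=0$. Suppose that the orbit has period $\tau$, and that in each period it is inside the block only for $-s_-<s<s_+$. Summing (2.4) over periods gives

$$
T=\frac1{2\tau}\Big(\cot\frac{\pi s_+}\tau+\cot\frac{\pi s_-}\tau\Big).\tag{4.3}
$$

This applies to cyclotron orbits, and to a trapped chain whose block contains one turning point.

As a formal check, take the gradient chain $h=x-\cos k$ with the block $x>x_0=\cos q_0$. Here $\tau=2\pi$ and $s_\pm=q_0\pm k$, so that $1/T=2\pi(x-x_0)/\sin q_0$. This is the weight found in Ref. [11]. The check is formal because this potential and this block are unbounded.

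An orbit that never leaves the block has $T_+=0$. Then (2.6) holds near it for any given $b>0$, so the pseudo-energy exceeds any fixed multiple of the energy.

### C. Nonzero Temperature

For an orbit that crosses the block only once, during $-s_-<s<s_+$, we find

$$
T=\frac\theta2\big(\coth\pi\theta s_++\coth\pi\theta s_-\big).\tag{4.4}
$$

This agrees with the local term for a thermal chiral fermion on an interval [9]. It tends to the physical temperature $\theta$ when both exit times are large compared with $1/\theta$.

## V. Conclusions

We have evaluated the matrix logarithm in the closed form (2.1). In the interior of the block, and for pseudo-energies $1\ll\varphi\ll L$, the pseudo-Hamiltonian is the physical Hamiltonian weighted by $1/T(x,k)$. The temperature (2.4) is fixed by the times at which one classical orbit enters and leaves the block. The formula applies equally to chaotic motion. Since $\kappa$ is integrable at infinity, any given accuracy involves only a finite stretch of the orbit.

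For truncation, suppose that we keep the modes with pseudo-energy in $(-\varphi,\varphi)$ and fix all others to be empty or filled, as proposed in Refs. [2,4]. Theorem 1 identifies the retained space. It is the phase-space shell

$$
|h(x,k)|<\frac{\varphi}{L}\,T(x,k),
$$

in the sense that states lying inside or outside this shell by a fixed relative margin are retained or removed up to $O(\varphi^{-\infty})$. The shell is thick where an orbit is about to leave the block or has just entered it. In the ground state it collapses on orbits confined to the block. Its location can be found by solving Hamilton's equations, without diagonalizing $G$.

The result has definite limits. It does not determine the terms of order one in $\Phi$, which include the bilocal couplings of Refs. [7,8]. It does not reach pseudo-energies comparable to $L$, where even the uniform chain departs from the parabolic weight [6]. The constants are not uniform as the support of $\sigma$ approaches the boundary of the block. Finally, we have treated only noninteracting fermions, and Lemma 1 relies on analytic coefficients.

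## Appendix A: Propagation of High Moments

We prove Lemma 1 by bounding moments of order proportional to $L$. Constants $C$ in the moment estimates depend only on $h$ and $d$. Let $S_j$ be the unit shift in direction $j$, and introduce $2d$ *letters*

$$
A_j(s)=X_j-x_j(s),\qquad A_{d+j}(s)=S_j-e^{ik_j(s)} .
$$

For a rapidly decaying vector $\psi$, let $Y_m(s)$ be the largest norm obtained by applying a product of $m$ letters to $U_s\psi$. These norms are finite and continuous in $s$, because $H$ is bounded and has finite range.

*Equation of motion.* Call an operator *admissible* if it is a finite sum of terms $p(X)S^u$ with $p$ holomorphic in a fixed strip. We require the number of terms, $|u|$, and the supremum of $p$ in the strip to be bounded independently of $L$ and $s$. Then

$$
\partial_sA_j+i[\mathcal H,A_j]=\sum_l\mathcal B_{jl}A_l+L^{-1}\mathcal B_j\tag{A1}
$$

with admissible $\mathcal B_{jl}$ and $\mathcal B_j$.

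To see this, note that up to $L^{-1}$ times an admissible operator,

$$
i[\mathcal H,X_j]=\sum_uiu_j\,h_u(X)S^u,\qquad i[\mathcal H,S_j]=-i\sum_u(\partial_jh_u)(X)\,S^uS_j .
$$

By Hamilton's equations, $\partial_sA_j$ subtracts the classical values of these expressions. Each resulting difference has the form

$$
p(X)S^u-p(x)e^{iu\cdot k}=p(X)\big(S^u-e^{iu\cdot k}\big)+e^{iu\cdot k}\big(p(X)-p(x)\big),
$$

with $(x,k)=(x(s),k(s))$. The first bracket is a combination of the letters $A_{d+j}$, with Laurent polynomials in the shifts as coefficients. The second bracket is $\sum_jp_j(X)A_j$, where $p_j(z)=\int_0^1\partial_jp(x+w(z-x))\,dw$. This proves (A1).

*Commutators.* Commuting $X_j$ with $p(X)S^u$ multiplies it by $-u_j/L$. Commuting $S_j$ with it replaces $p$ by a finite difference of step $1/L$, and raises $u_j$ by one. By Cauchy's estimates, an $l$-fold commutator of letters with an admissible operator therefore has norm at most $C(Cl/L)^l$.

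Differentiate a product of $m$ letters using (A1), and commute each $\mathcal B$ to the far left. There are at most $\binom ml\le(em/l)^l$ terms containing an $l$-fold commutator. Duhamel's formula gives, for $s\ge0$,

$$
Y_m(s)\le Y_m(0)+Cm\int_0^s\sum_{l\ge0}\Big(\frac{Cm}L\Big)^l\Big(Y_{m-l}+\frac1LY_{m-l-1}\Big)\,ds',\tag{A2}
$$

where $Y$ is zero for negative index.

Let $0<r\le1$ and $M=\lfloor r^2L/C\rfloor$, with $C$ sufficiently large and $L\ge1/r$. Suppose that

$$
Y_m(0)\le(5r)^m\qquad\text{for }0\le m\le M .\tag{A3}
$$

Put $\varrho(s)=5re^{\nu s}$, and let $Y_*$ be the maximum of $Y_m(s)/\varrho(s)^m$ over $m\le M$ and $0\le s\le s_0$. The sum in (A2) is at most $4Y_*\varrho(s')^m$. With $\nu=8C$ we obtain

$$
Y_m(s)\le\varrho(0)^m+\tfrac12Y_*\big[\varrho(s)^m-\varrho(0)^m\big].
$$

Hence $Y_*\le\max(1,Y_*/2)$, and so $Y_*\le1$. Negative times are treated in the same way.

Now fix $r<1$ so that $5re^{\nu s_0}\le\eta/e$. Chebyshev's inequality, applied to $A_j^M$ for $j\le d$, gives

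$$
\|\mathbf 1(|X-x(s)|_\infty\ge\eta)\,U_s\psi\|\le d\,e^{-M},\qquad|s|\le s_0 .\tag{A4}
$$

*Initial states.* Let $\mathcal U$ be the open cube of half-side $r$ about $(x(0),k(0))$. We use an Ehrenpreis cutoff $\Theta(k)$ [21]. It is obtained by convolving the indicator of the cube $|k-k(0)|_\infty\le5r/2$ with $M$ normalized bumps of half-width $r/2M$. It equals $1$ within distance $2r$ of $k(0)$, vanishes beyond distance $3r$, and satisfies

$$
|\partial^\mu\Theta|\le\Omega^{|\mu|}\quad(|\mu|\le M),\qquad\Omega=C'M/r,
$$

with $C'\ge1$ depending only on $d$.

We check (A3) for $\psi=\Theta(K)\delta_n$, where $\delta_n$ is the state on a site $n$ with $|n/L-x(0)|_\infty<r$. Remove the factor $e^{-ik\cdot n}$ from $\hat\psi$. The letters at $s=0$ then act on $\Theta$ as

$$
\frac iL\partial_{k_j}+\frac{n_j}L-x_j(0),\qquad e^{ik_j}-e^{ik_j(0)} .
$$

Both preserve the support.

- The first uses up one derivative, and multiplies the derivative bounds by at most $\Omega/L+r\le2r$.
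- By the Leibniz rule, the second multiplies them by at most $3r+(1+1/\Omega)^M-1\le5r$.

This proves (A3).

Finally, set $\widetilde{\mathrm{Op}}(\sigma)=\Theta(K)\,\mathrm{Op}(\sigma)$. We have $1-\Theta=(1-\Theta)\Theta_0$ for a fixed smooth $\Theta_0$ that vanishes near the momentum support of $\sigma$. By Appendix B, $\widetilde{\mathrm{Op}}(\sigma)=\mathrm{Op}(\sigma)+O(L^{-\infty})$.

For a unit vector $\xi$, the vector $\widetilde{\mathrm{Op}}(\sigma)\xi$ is a sum of $O(L^d)$ states $\Theta(K)\delta_n$ of the kind just considered, with bounded coefficients. Since $M$ is proportional to $L$, summing (A4) proves (3.4). ∎

## Appendix B: Calculus of Phase-Space Cutoffs

Expanding $\sigma$ in a Fourier series in $k$ gives $\mathrm{Op}(\sigma)=\sum_u\sigma_u(X)S^u$. The coefficients and all their derivatives decay faster than any power of $u$. Such a sum has norm at most $\sum_u\sup|\sigma_u|$.

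The identity $S^up(X)=p(X+u/L)S^u$ and Taylor's formula give the usual semiclassical rules [22]:

$$
\mathrm{Op}(\sigma)\mathrm{Op}(\sigma')=\mathrm{Op}(\sigma\sigma')+O(1/L),\qquad\mathrm{Op}(\sigma)^\dagger=\mathrm{Op}(\bar\sigma)+O(1/L).
$$

Carrying the expansion to all orders shows that $\Theta_0(K)\mathrm{Op}(\sigma)=O(L^{-\infty})$ when $\Theta_0$ vanishes near the momentum support of $\sigma$.

For finitely many symbols $\sigma_j$, let $w>\sup\sum_j|\sigma_j|^2$. Applying the rules to the smooth symbol $(w-\sum_j|\sigma_j|^2)^{1/2}$ gives

$$
\sum_j\mathrm{Op}(\sigma_j)^\dagger\mathrm{Op}(\sigma_j)\le w+O(1/L),
$$

and likewise with the factors reversed. These are the norm bounds used in Sec. III E.

The commutator of $H$ with a sum of the above type is $1/L$ times another such sum, with bounds uniform in $L$. Thus every iterated commutator of $\mathcal H$ with $\mathrm{Op}(\sigma)$ is bounded uniformly in $L$.

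Let $P=\mathbf 1(\mathcal H\ge E+\Delta)$ and $P'=\mathbf 1(\mathcal H\le E)$. For any bounded operator $\mathcal B$,

$$
P\mathcal BP'=\int_0^\infty e^{-y\mathcal H}P\,[\mathcal H,\mathcal B]\,P'e^{y\mathcal H}\,dy .
$$

Hence $\|P\mathcal BP'\|\le\Delta^{-1}\|P[\mathcal H,\mathcal B]P'\|$. Iterating $N$ times proves (3.3). Replacing $\mathcal H$ by $-\mathcal H$ interchanges the projectors.
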